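\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\title{Stratification and Equivalences of Compact Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mc}{\mathcal}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\olQ}{\overline{\QQ}}
\newcommand{\unit}{\mathbf 1}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sD}{\mathsf D}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Locid}{Locid}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}
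\DeclareMathOperator*{\holim}{holim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\begin{abstract}
Rubinstein asked whether stratification of a rigidly-compactly generated tensor triangulated category depends only on its compact objects. We show that it does not. We construct two such categories with equivalent compact parts, one having exactly two localizing ideals and the other at least continuum many. On the other hand, Brown--Adams representability alone implies that the compact objects determine the entire lattice of localizing ideals. A uniform version of stratification is determined by the compact objects in all cardinalities below \(\aleph_\omega\), and this bound cannot be improved in ZFC.
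\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let \(\mc T\) be a rigidly-compactly generated tensor triangulated category. Following Barthel, Heard and Sanders \cite{BHS}, one calls \(\mc T\) \textbf{\textit{stratified}} when the Balmer--Favi support identifies its localizing ideals with the subsets of the Balmer spectrum \(\Spc(\mc T^c)\). The answer to this classification problem involves only the compact objects. This paper is about whether the compact objects also decide if that answer is correct.

The issue arose in the study of motives. Gallauer \cite{Gal} computed the spectrum of the category \(DTM(\olQ,\ZZ)^c\) of Tate motives, and Rubinstein \cite{Rub} proved that \(DTM(\olQ,\ZZ)\) is stratified. At the closed points, both use Positselski's description \cite{Pos} of Tate motives with finite coefficients by filtered vector spaces. That description is an equivalence between homotopy categories of compact objects, with no accompanying functor between the big categories. Rubinstein therefore posed the following problem.

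\begin{question}[{\cite[Question~1.4]{Rub}}]\label{question}
Let \(\mc T_1\) and \(\mc T_2\) be rigidly-compactly generated tt-categories whose compact parts are tt-equivalent. Does stratification of \(\mc T_1\) imply stratification of \(\mc T_2\)?
\end{question}

He gave a positive answer under three further hypotheses \cite[Theorem~1.5]{Rub}: the category \(\mc T_1^c\) is countable, the pure-injective objects \(E_\beta\) attached to the homological primes are field objects, and every nonzero homological functor receives a nonzero map from some \(\hat E_\beta\otimes\hat x\) with \(x\) compact. Our main theorem (Theorem~\ref{main}) answers the question in the negative.

\begin{theorem}\label{intro main}
There are rigidly-compactly generated tt-categories \(\mc T_1\) and \(\mc T_2\) with a tt-equivalence \(\mc T_1^c\simeq\mc T_2^c\) such that:
\begin{enumerate}
\item the common Balmer spectrum is a single point;
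\item \(\mc T_1\) has exactly two localizing ideals, so it is stratified;
\item \(\mc T_2\) has at least \(2^{\aleph_0}\) localizing ideals, so it is not stratified.
\end{enumerate}
Both are homotopy categories of \(\QQ\)-linear presentably symmetric monoidal stable \(\infty\)-categories, and their compact parts have cardinality at most \(\beth_\omega\).
\end{theorem}

Of Rubinstein's three hypotheses, the first is enough by itself. It gives much more than was asked for, since neither category has to be stratified (Theorem~\ref{lattice}).

\begin{theorem}\label{intro lattice}
Suppose that \(\mc T_1\) satisfies Brown--Adams representability, for example that \(\mc T_1^c\) is countable. Then every tt-equivalence \(\mc T_1^c\simeq\mc T_2^c\) induces an isomorphism between the lattices of localizing ideals of \(\mc T_1\) and \(\mc T_2\). Moreover, \(\mc T_1\) is stratified if and only if \(\mc T_2\) is.
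\end{theorem}

This applies to the stable homotopy category. It also applies to Voevodsky's category \(DM(k,R)\), and to its subcategories of Tate and Artin--Tate motives, whenever \(k\) and \(R\) are countable.

For larger categories we introduce a strengthening of the minimality property, which we call \emph{uniform minimality} (Definition~\ref{uniform}). It holds in the derived category of a noetherian ring, and in the category \(\mc T_1\) of Theorem~\ref{intro main}. For this property we locate the threshold (Theorem~\ref{small} and Remark~\ref{sharp}).

\begin{theorem}\label{intro small}
If \(\mc T_1^c\simeq\mc T_2^c\) has cardinality less than \(\aleph_\omega\), then \(\mc T_1\) and \(\mc T_2\) are uniformly minimal at the same primes. Under the generalized continuum hypothesis this fails in cardinality \(\aleph_\omega\).
\end{theorem}

The two positive results are proved in \S\ref{sec lattice} and \S\ref{sec small}. The proof of Theorem~\ref{intro main} has three steps.
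\begin{enumerate}
\item In \S\ref{sec split} we build a rigid tensor category \(\sP\) in which every morphism splits, but whose derived category \(D(\sP)\) has many localizing ideals.
\item In \S\ref{sec extension} we use iterated ultrapowers to find a faithfully flat algebra \(E\) in \(D(\sP)\) whose module category has only two localizing ideals.
\item In \S\ref{sec descent} we let \(C\) be the limit of the first three terms of the Amitsur diagram of \(E\), and compare the algebras
\[C\times_{C\otimes C}C\qquad\text{and}\qquad \unit\oplus\Sigma^{-1}\cone(\unit\to C)^{\otimes2}.\]
The first is finitely built from \(E\) and inherits its stratification. The second is augmented and inherits the localizing ideals of \(D(\sP)\). We show that their homotopy categories of compact modules are nevertheless equivalent.
\end{enumerate}

Several ideas come from earlier work. The calculus of phantom maps is due to Neeman, Christensen--Strickland and Beligiannis \cite{Nee,CS,Bel}. Mathew \cite[Proposition~3.32]{Mat} used it to show that faithfully flat maps are descendable below \(\aleph_\omega\), and Theorem~\ref{intro small} rests on the same mechanism. Aoki \cite{Aok} and Zelich \cite{Zel} showed that descendability fails in general. Our first step follows their pattern of combining infinitely many obstructions of growing cohomological degree. Diagrammatic rigid categories have been used to disprove the Nerves of Steel Conjecture \cite{BHR}; see also \cite{Cou}.

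One case of Question~\ref{question} is left open. We do not know the answer when \(\mc T_1^c\) is uncountable of cardinality less than \(\aleph_\omega\) and minimality is not assumed to be uniform.

\section{Support, Stratification and Purity}

We write \(\mc T\) for a rigidly-compactly generated tt-category. No enhancement is assumed until \S\ref{sec split}. The \emph{cardinality} of an essentially small category is the number of morphisms in a skeleton. For a class of objects \(S\), we write \(\Loc(S)\) and \(\Locid(S)\) for the localizing subcategory and the localizing ideal it generates. We write \(s\perp t\) if \(\Hom(\Sigma^is,t)=0\) for all \(i\in\ZZ\).

\begin{definition}
A prime \(\mc P\in\Spc(\mc T^c)\) is \textbf{weakly visible} if \(\{\mc P\}=Y_1\setminus Y_2\) for Thomason subsets \(Y_1,Y_2\). In that case put \(g(\mc P)=e_{Y_1}\otimes f_{Y_2}\), using the idempotents of Balmer and Favi \cite{BF}. If all primes are weakly visible, the support of a localizing ideal \(\mc L\) is
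\[\Supp(\mc L)=\{\mc P: t\otimes g(\mc P)\neq0\text{ for some }t\in\mc L\},\]
and \(\mc T\) is \textbf{stratified} if \(\Supp\) is a bijection from localizing ideals to subsets of \(\Spc(\mc T^c)\).
\end{definition}

\begin{remark}\label{support remark}
Let \(\mc T^c_Y\) denote the compact objects supported in \(Y\). Then
\[\Locid(g(\mc P))=\Loc(\mc T^c_{Y_1})\cap(\mc T^c_{Y_2})^\perp,\]
and \(\mc P\in\Supp(\mc L)\) exactly when \(\mc L\cap\Locid(g(\mc P))\ne0\). If the spectrum is a point, stratification says that \(0\) and \(\mc T\) are the only localizing ideals.
\end{remark}

\begin{theorem}[{\cite[Theorems~3.22 and~4.1, Proposition~5.2]{BHS}}]\label{BHS theorem}
Suppose that \(\Spc(\mc T^c)\) is noetherian. Then \(\mc T\) is stratified if and only if, for every prime \(\mc P\), the objects supported at the closed point of the local category \(\mc T_{\mc P}=\mc T/\Locid(\mc P)\) form a minimal localizing ideal.
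\end{theorem}

\begin{remark}\label{facts}
Let \(\mc A=\Mod(\mc T^c)\) be the category of additive functors \((\mc T^c)^{op}\to\mathrm{Ab}\), and write \(\hat t=\Hom(-,t)|_{\mc T^c}\). A morphism \(f\) is \emph{phantom} if \(\hat f=0\). We use the following standard facts.
\begin{enumerate}
\item The functor \(t\mapsto\hat t\) is homological and conservative. It is symmetric monoidal for Day convolution, and each \(\hat t\) is the filtered colimit of the \(\hat c\) over the maps \(c\to t\) with \(c\) compact \cite{Kra00,BKS}.
\item Every projective of \(\mc A\) is \(\hat p\) for a summand \(p\) of a coproduct of compact objects. Whenever \(\hat p\) is projective, \(\Hom(p,t)=\Hom(\hat p,\hat t)\) for all \(t\) \cite{Kra00}.
\item The category \(\mc T\) satisfies \emph{Brown--Adams representability}, meaning that \(t\mapsto\hat t\) is full, if and only if every homological functor in \(\mc A\) has projective dimension at most one. This holds if \(\mc T^c\) is countable. See \cite{Nee}, \cite[\S11]{Bel} and \cite[\S1]{CKN}.
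\item If \(\mc T^c\) has cardinality at most \(\aleph_m\), then every composite of \(m+2\) phantom maps is zero. This follows from the bound \(m+1\) on the projective dimension of flat modules \cite{GJ}; see also the proof of \cite[Proposition~3.32]{Mat}.
\item For a set of objects \(S\) we have \(\Loc(S)={}^\perp(S^\perp)\) \cite[Proposition~4.9.1 and Theorem~7.2.1]{Kra10}.
\end{enumerate}
\end{remark}

We say that a morphism \(\xi\colon F\to\unit\) is \emph{nilpotent on} an object \(x\) if \(\xi^{\otimes n}\otimes x=0\) for some \(n\ge1\). The next lemma is well known; compare \cite[\S2]{Bal}.

\begin{lemma}\label{nil}
The objects on which \(\xi\) is nilpotent form a thick ideal of \(\mc T\). It is contained in the thick ideal generated by \(\cone(\xi)\).
\end{lemma}
\begin{proof}
If \(x'\to x\to x''\) is an exact triangle with \(\xi^{\otimes a}\otimes x'=0\) and \(\xi^{\otimes b}\otimes x''=0\), then \(\xi^{\otimes(a+b)}\otimes x=0\). The other closure properties are clear. If \(\xi^{\otimes n}\otimes x=0\), then \(x\) is a retract of \(\cone(\xi^{\otimes n})\otimes x\). By the octahedral axiom, \(\cone(\xi^{\otimes n})\) is an iterated extension of the objects \(F^{\otimes j}\otimes\cone(\xi)\).
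\end{proof}

\section{Brown--Adams Representability and Localizing Ideals}\label{sec lattice}

Under Brown--Adams representability, the module category \(\mc A\) sees all objects of \(\mc T\), although it does not see all morphisms. The point of this section is that it still sees the relation \(\perp\), which is all that localizing subcategories depend on.

\begin{theorem}\label{lattice}
Let \(\mc T_1\) and \(\mc T_2\) be rigidly-compactly generated tt-categories, and suppose that \(\mc T_1\) satisfies Brown--Adams representability.
\begin{enumerate}
\item[(a)] A triangulated equivalence \(\mc T_1^c\simeq\mc T_2^c\) induces an order isomorphism between the localizing subcategories of \(\mc T_1\) and those of \(\mc T_2\).
\item[(b)] For a tt-equivalence, this restricts to an order isomorphism between localizing ideals, and \(\mc T_1\) is stratified if and only if \(\mc T_2\) is.
\end{enumerate}
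\end{theorem}
\begin{proof}
We identify the two compact parts, and hence the two module categories. By Remark~\ref{facts}(3), every homological functor \(M\in\mc A\) has a projective resolution \(0\to P_1\to P_0\to M\to0\), and \(\mc T_2\) satisfies Brown--Adams representability as well.

Let \(\mc T\) be either category. By Remark~\ref{facts}(2) the map \(P_1\to P_0\) comes from a morphism in \(\mc T\), whose cone \(t\) has \(\hat t\simeq M\). As \(t\mapsto\hat t\) is full and conservative, \(t\) is unique up to isomorphism. We thus obtain a bijection \(t\mapsto t'\) from the isomorphism classes of \(\mc T_1\) to those of \(\mc T_2\), characterized by \(\hat t\simeq\widehat{t'}\). It fixes the compact objects.

Applying \(\Hom(-,y)\) to the triangle defining \(t\) gives the universal coefficient sequence
\[0\to\Ext^1_{\mc A}(\Sigma\hat t,\hat y)\to\Hom_{\mc T}(t,y)\to\Hom_{\mc A}(\hat t,\hat y)\to0.\]
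Hence \(t\perp y\) if and only if \(\Ext^j_{\mc A}(\Sigma^i\hat t,\hat y)=0\) for \(j=0,1\) and all \(i\). It follows that \(t\perp y\) if and only if \(t'\perp y'\). By Remark~\ref{facts}(5), we get \(\Loc(S)'=\Loc(S')\) for every set \(S\) of objects of \(\mc T_1\). A class of objects is a localizing subcategory exactly when it contains \(\Loc(S)\) for each of its subsets \(S\). This proves (a).

A tt-equivalence identifies the two Day convolutions on \(\mc A\), so \((s\otimes t)'\simeq s'\otimes t'\). Therefore ideals correspond to ideals. When all primes are weakly visible, Remark~\ref{support remark} shows that the ideals \(\Locid(g(\mc P))\) correspond, and then that \(\Supp(\mc L')=\Supp(\mc L)\). This proves (b).
\end{proof}

\section{Uniform Minimality in Small Cardinalities}\label{sec small}

Let \(\mc P\) be a weakly visible prime. The closed point of \(\Spc(\mc T_{\mc P}^c)\) is then Thomason, so it is the support of some \(z\in\mc T_{\mc P}^c\). The objects of \(\mc T_{\mc P}\) supported there form the ideal \(\Locid(z)\).

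\begin{definition}\label{uniform}
We say that \(\mc T\) is \textbf{uniformly minimal} at \(\mc P\) if, for every nonzero \(t\in\Locid(z)\), there are an object \(s\in\mc T_{\mc P}\) and a morphism \(u\colon\unit\to s\otimes t\) whose fibre \(\xi\colon F\to\unit\) is nilpotent on \(z\).
\end{definition}

\begin{remark}\label{uniform implies minimal}
By Lemma~\ref{nil}, this condition does not depend on \(z\), and it implies that \(z\in\Locid(t)\). Hence it implies that \(\Locid(z)\) is minimal.

For an example, let \(R\) be a noetherian local ring with residue field \(k\). If \(t\ne0\) is supported at the closed point, then \(k\) is a summand of some \(\Sigma^ik\otimes t\). The fibre \(\xi\) of \(R\to k\to\Sigma^ik\otimes t\) satisfies \(\xi\otimes k=0\), so it is nilpotent on the Koszul complex. Thus the derived category of a noetherian ring is uniformly minimal at every prime.
\end{remark}

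\begin{theorem}\label{small}
Let \(\mc T_1^c\simeq\mc T_2^c\) be a tt-equivalence between categories of cardinality less than \(\aleph_\omega\). If \(\mc T_1\) is uniformly minimal at a weakly visible prime \(\mc P\), then so is \(\mc T_2\).
\end{theorem}
\begin{proof}
The compact part of \(\mc T_{\mc P}\) is the idempotent completion of \(\mc T^c/\mc P\). We may therefore assume that both categories are local and that \(\mc P\) is the closed point. Identify their compact parts with a single category \(\mc K\).

Suppose that the condition of Definition~\ref{uniform} fails for a nonzero \(t\in\Locid(z)\subseteq\mc T_2\). For a morphism \(a\colon c\to t\) with \(c\) compact, let \(\Ann(a)\) be the class of morphisms \(\eta\colon w\to\unit\) in \(\mc K\) with \(a\circ(\eta\otimes c)=0\).

We claim that for every such \(a\) and every \(n\geq1\), some \(\eta\in\Ann(a)\) has \(\eta^{\otimes n}\otimes z\ne0\). Let \(\xi\colon F\to\unit\) be the fibre of the adjoint map \(\unit\to c^\vee\otimes t\). Every composite \(w\to F\to\unit\) with \(w\) compact lies in \(\Ann(a)\). If the claim failed for \(a\) and \(n\), Remark~\ref{facts}(1) would show that \(\xi^{\otimes n}\otimes z\) is phantom. Then \(\xi^{\otimes nd}\otimes z\) would be a composite of \(d\) phantom maps, hence zero for large \(d\) by Remark~\ref{facts}(4). This contradicts the choice of \(t\).

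Choose a nonzero map \(a_1\colon c_1\to t\) with \(c_1\) compact and supported at the closed point. Given \(a_n\colon c_n\to t\), choose \(\eta_n\in\Ann(a_n)\) with \(\eta_n^{\otimes n}\otimes z\neq0\). Then \(a_n\) factors as
\[c_n\xrightarrow{\ j_n\ }c_{n+1}:=\cone(\eta_n)\otimes c_n\xrightarrow{\ a_{n+1}\ }t,\]
and \(j_n\circ(\eta_n\otimes c_n)=0\).

The sequence \((c_n,j_n)\) lies in \(\mc K\), so we can form its homotopy colimit \(t_1\) in the other category \(\mc T_1\). It belongs to \(\Locid(z)\). It is nonzero because \(a_1\) factors through each composite \(c_1\to c_n\). Any morphism \(u\colon\unit\to s\otimes t_1\) factors through \(s\otimes c_n\) for all large \(n\), and then \(u\circ\eta_n=0\). So \(\eta_n\) factors through the fibre of \(u\) for all large \(n\), and that fibre is not nilpotent on \(z\). This contradicts uniform minimality of \(\mc T_1\).
\end{proof}

Together with Theorem~\ref{BHS theorem}, this gives:

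\begin{corollary}
Suppose that \(\mc T_1^c\simeq\mc T_2^c\) has cardinality less than \(\aleph_\omega\) and noetherian spectrum. If \(\mc T_1\) is uniformly minimal at every prime, then \(\mc T_2\) is stratified.
\end{corollary}

\section{Derived Categories of Split Categories}\label{sec split}

We now begin the construction of the counterexample. From here on, derived categories and categories of modules over commutative algebras are symmetric monoidal \(\infty\)-categories \cite{HA}, and \(\Hom\) refers to their homotopy categories.

\begin{definition}
A \textbf{split category} is an essentially small, \(\QQ\)-linear, additive, idempotent complete, rigid symmetric monoidal category in which \(\End(\unit)\) is a field and every morphism \(f\) admits a morphism \(g\) with \(fgf=f\).
\end{definition}

\begin{remark}\label{split facts}
Let \(\sQ\) be split. Every morphism of \(\sQ\) is a projection onto a summand followed by the inclusion of a summand. Consequently, in the category \(\Mod(\sQ)\) of additive functors \(\sQ^{op}\to\mathrm{Ab}\), every finitely presented module is representable, and the unit \(\unit\) is simple. Every module is a filtered colimit of objects of \(\sQ\). These are dualizable, so Day convolution is exact in each variable.

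We write \(D(\sQ)\) for the derived category of \(\Mod(\sQ)\). The objects of \(\sQ\) are compact dualizable generators, with \(\Hom(c,X)=H^0(X)(c)\). For a module \(M\) we have \(H^0(X\otimes M)=H^0(X)\otimes M\).

A tensor functor \(f\colon\sQ\to\sQ'\) between split categories induces an adjunction \(f^*\dashv f_*\) on modules, where \(f_*\) is restriction. Both functors are exact and preserve colimits, so they act degreewise on derived categories.
\end{remark}

\begin{remark}\label{deligne}
Let \(\Rep(GL_\delta)\) be Deligne's category over \(\QQ\), freely generated by a dualizable object of dimension \(\delta\). Its morphisms are spanned by oriented Brauer diagrams. For \(\delta\in\QQ\setminus\ZZ\) it is semisimple, and its simple objects have endomorphism ring \(\QQ\); see \cite[\S10]{Del} and \cite{CW}.

We write \(\boxtimes\) for the tensor product of \(\QQ\)-linear categories, followed by additive and idempotent completion. If \(\sQ\) is split and \(\delta\notin\ZZ\), then \(\sQ\boxtimes\Rep(GL_\delta)\) is split. Indeed, as an additive category it is a direct sum of copies of \(\sQ\).
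\end{remark}

\begin{definition}
For \(n\ge1\), let \(G_n\) be an elementary abelian \(2\)-group of cardinality \(\aleph_n\), and put \(\Lambda_n=\QQ[G_n]\). Let \(\mu\colon\Lambda_n\to\QQ\) take half of the coefficient of the identity element.

Let \(\sD_n\) be the additive and idempotent completion of the following rigid symmetric monoidal category. Its objects are the words in two letters \(X_n\) and \(X_n^\vee\). Its morphisms are linear combinations of oriented Brauer diagrams whose strands are labelled, multilinearly, by elements of \(\Lambda_n\). Under composition, labels are multiplied along each strand, and a closed loop with label \(a\) is replaced by the scalar \(\mu(a)\). Finally, put
\[\sP=\colim_N\ \sD_1\boxtimes\dots\boxtimes\sD_N.\]
\end{definition}

\begin{lemma}\label{box split}
If \(\sQ\) is split, then so is \(\sQ\boxtimes\sD_n\). In particular, \(\sP\) is split.
\end{lemma}
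\begin{proof}
Let \(H\subseteq G_n\) be a finite subgroup. The algebra \(\QQ[H]\) has a basis of \(|H|\) orthogonal idempotents, on each of which \(\mu\) takes the value \(\delta=1/(2|H|)\notin\ZZ\). So the diagrams with labels in \(\QQ[H]\) define the category \(\Rep(GL_\delta)^{\boxtimes|H|}\), and \(\sD_n\) is the filtered union of these. Now apply Remark~\ref{deligne}, together with the fact that a filtered colimit of split categories is split.
\end{proof}

The next lemma belongs to the classical theory of locally finite groups; compare \cite{Hol,KT}. We include a proof.

\begin{lemma}\label{depth}
Let \(G\) be an elementary abelian \(2\)-group of cardinality \(\aleph_n\), where \(n\ge0\), and let \(M=\QQ[G]\otimes V\) be a free module. Then \(H^i(G,M)=0\) for \(i\le n\).
\end{lemma}
\begin{proof}
The case \(n=0\) is clear, so let \(n\geq1\). The group \(G\) is the directed union of its subgroups \(H\) of cardinality \(\aleph_{n-1}\), so \(R\Gamma(G,M)=\holim_HR\Gamma(H,M)\). By induction each \(R\Gamma(H,M)\) lies in degrees \(\ge n\). Hence \(H^i(G,M)=0\) for \(i<n\), and \(H^n(G,M)=\lim_HH^n(H,M)\).

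Let \(\gamma\colon G^n\to M\) be a cocycle. By enlarging any given \(H\) countably many times, we can arrange that \(\gamma\) maps \(n\)-tuples from \(H\) into \(\QQ[H]\otimes V\). Choose \(g\in G\setminus H\). As \(g\) is central, \(\gamma\) and \(g\gamma\) are cohomologous. The \(H\)-linear projection of \(M\) onto \(\QQ[H]\otimes V\) fixes \(\gamma|_H\) and kills \(g\gamma|_H\). So \(\gamma|_H\) is a coboundary for a cofinal family of subgroups \(H\), and the class of \(\gamma\) vanishes.
\end{proof}

\begin{definition}
For a finite subgroup \(H\subseteq G_n\), let \(e_H\in\Lambda_n\) be its averaging idempotent. In \(\Mod(\sP)\), define
\[Z_n=\colim_H\ (e_HX_n)\otimes X_n^\vee,\]
where the transition maps are the projections. Then \(Z_n(\unit)=\colim_He_H\Lambda_n=\QQ\), so coevaluation gives a nonzero map \(\unit\to Z_n\). For a set \(S\) of positive integers, let
\[Z_S=\colim_{S_0\subseteq S\text{ finite}}\ \bigotimes_{n\in S_0}Z_n\]
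be the tensor product formed along these maps. By Remark~\ref{split facts} the map \(\unit\to Z_S\) is a monomorphism, so \(Z_S\ne0\).
\end{definition}

\begin{proposition}\label{many ideals}
If \(S\setminus S'\) is infinite, then \(Z_{S'}\notin\Locid(Z_S)\) in \(D(\sP)\).
\end{proposition}
\begin{proof}
Let \(n\notin S'\), and let \(w\) be a word in the letters \(X_m\) and \(X_m^\vee\) for \(m\geq1\). Write \(w\simeq w'\otimes w''\), where \(w'\) collects the letters of index \(n\). Since \(Z_{S'}\) is a filtered colimit formed from the factors \(\sD_m\) with \(m\ne n\), we have
\[M:=Z_{S'}(X_n\otimes X_n^\vee\otimes w)=\Hom_{\sD_n}(X_n\otimes X_n^\vee\otimes w',\unit)\otimes_\QQ Z_{S'}(w'').\]
The group \(G_n\) acts on the label of the strand attached to the first letter, so \(M\) is a free \(\Lambda_n\)-module. The mapping complex from \(Z_n\otimes w\) to \(Z_{S'}\) is \(\holim_HM^H=R\Gamma(G_n,M)\), where \(H\) runs over the finite subgroups. By Lemma~\ref{depth},
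\begin{equation}\label{vanishing}
\Hom(Z_n\otimes W,\Sigma^iZ_{S'})=0\quad\text{for all }i\le n
\end{equation}
when \(W\) is a word. The objects \(W\) satisfying \eqref{vanishing} are closed under colimits in \(D(\sP)\). Every module has a resolution by direct sums of words, so \eqref{vanishing} holds for all \(W\in\Mod(\sP)\).

Let \(c\in\sP\). For every \(n\in S\setminus S'\), the module \(Z_S\otimes c\) has the form \(Z_n\otimes W\). There are arbitrarily large such \(n\), so \(Z_S\otimes c\perp Z_{S'}\). Hence the nonzero object \(Z_{S'}\) is right orthogonal to \(\Locid(Z_S)=\Loc(Z_S\otimes c:c\in\sP)\), and cannot belong to it.
\end{proof}

\section{A Stratified Extension}\label{sec extension}

In this section we enlarge the morphism spaces of \(\sP\) until all of these ideals disappear.

\begin{definition}
Let \(\sQ\) be split and let \(\mc U\) be an ultrafilter. Replace each morphism group of \(\sQ\) by its ultrapower along \(\mc U\), keeping the same objects, and let \(\sQ^{\mc U}\) be the idempotent completion of the result. The equation \(fgf=f\) can be solved coordinatewise, so \(\sQ^{\mc U}\) is split. The diagonal is a tensor functor \(\Delta\colon\sQ\to\sQ^{\mc U}\).
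\end{definition}

The following is a form of the classical fact that pure extensions map to ultrapowers.

\begin{lemma}\label{ultrapower}
Let \(\sQ\) be split of cardinality \(\lambda\). There is an ultrafilter \(\mc U\) on a set of cardinality at most \(2^\lambda\) such that the unit \(\unit\to\Delta_*\unit\) factors through every nonzero morphism \(\unit\to X\) in \(D(\sQ)\).
\end{lemma}
\begin{proof}
Consider the module \(I(c)=\Hom_\QQ(\Hom_{\sQ}(\unit,c),\QQ)\). It represents the exact functor \(M\mapsto\Hom_\QQ(M(\unit),\QQ)\), so it is injective. Fix a nonzero map \(\iota\colon\unit\to I\). A nonzero morphism \(\unit\to X\) is a monomorphism on \(H^0\), because \(\unit\) is simple. Since \(\Hom(X,I)=\Hom(H^0X,I)\), the map \(\iota\) factors through it. It therefore suffices to factor \(\unit\to\Delta_*\unit\) through \(\iota\).

The module \(I\) has at most \(2^\lambda\) elements. So it is the colimit of finitely presented modules \(c_j\in\sQ\) over a directed set \(J\) of cardinality at most \(2^\lambda\). After passing to a final segment of \(J\), the map \(\iota\) lifts to compatible maps \(\unit\to c_j\). These are nonzero, so they have retractions \(r_j\). Let \(\mc U\) be an ultrafilter on \(J\) containing all final segments. An element of \(I(c)\) is represented by compatible maps \(x_j\colon c\to c_j\) for large \(j\). Sending it to the class of \((r_jx_j)_j\) defines the required morphism \(I\to\Delta_*\unit\).
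\end{proof}

\begin{definition}\label{def E}
Let \(\sQ_0\) be the category of finite-dimensional \(\QQ\)-vector spaces. Given \(\sQ_n\), choose \(\mc U_n\) as in Lemma~\ref{ultrapower} and put
\[\sQ_{n+1}=\sQ_n^{\mc U_n}\boxtimes\sD_{n+1},\qquad \sQ=\colim_n\sQ_n.\]
These categories are split by Lemma~\ref{box split}. The evident functors \(\sD_1\boxtimes\dots\boxtimes\sD_n\to\sQ_n\) induce a tensor functor \(f\colon\sP\to\sQ\). We set
\[E=f_*\unit,\]
a nonzero commutative algebra in \(\Mod(\sP)\).
\end{definition}

\begin{remark}\label{monadic}
Every object of \(\sQ\) is a summand of an object in the image of \(f\), so \(f_*\) is conservative. It also preserves colimits, and it satisfies the projection formula by rigidity. Hence \(D(\sQ)\simeq\Mod_E(D(\sP))\) as symmetric monoidal \(\infty\)-categories \cite[Proposition~5.29]{MNN}. By induction each \(\sQ_n\) has cardinality less than \(\beth_\omega\), so \(\sQ\) has cardinality at most \(\beth_\omega\).
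\end{remark}

\begin{proposition}\label{square zero}
If \(u\colon\unit\to X\) is a nonzero morphism in \(D(\sQ)\), then its fibre \(\xi\colon F\to\unit\) satisfies \(\xi\otimes\xi=0\).
\end{proposition}
\begin{proof}
Write \(f_n\colon\sQ_n\to\sQ\) and \(f_{n,m}\colon\sQ_n\to\sQ_m\) for the structure functors. We first check that the counits induce an equivalence
\[\colim_nf_n^*f_{n*}X\xrightarrow{\ \sim\ }X.\]
Both sides preserve colimits, so we may take for \(X\) an object \(c\) defined at a finite stage. For large \(n\) we then have \(f_{n*}c=\colim_{m\ge n}(f_{n,m})_*c\). The left side is thus the colimit of \(f_n^*(f_{n,m})_*c\) over the pairs \(n\le m\). The pairs with \(n=m\) are cofinal, and on them the diagram is constant with value \(c\).

The map \(u\) corresponds to nonzero maps \(u_n\colon\unit\to f_{n*}X\), and it is the colimit of the maps \(f_n^*u_n\). So \(\xi\) is the colimit of their fibres \(\xi_n\colon F_n\to\unit\). The functor \(f_n\) factors through \(\sQ_n^{\mc U_n}\). By Lemma~\ref{ultrapower}, the unit \(\unit\to f_{n*}\unit\) therefore factors through \(u_n\). By adjunction \(f_n^*u_n\) has a retraction, and hence \(\xi_n=0\).

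We conclude as in \cite[Lemma~11.22]{BS}. Choose nullhomotopies \(h_n\) of \(\xi_n\). On \(F_n\), the nullhomotopies \(h_{n+1}\) and \(h_n\) differ by some \(d_n\colon\Sigma F_n\to\unit\). Now \(\xi\otimes\xi\) is the colimit of the maps \(\xi_n\otimes\xi_n\), which have nullhomotopies \(h_n\otimes\xi_n\). Two consecutive ones differ on \(F_n\otimes F_n\) by \(d_n\otimes\xi_n\), which is zero. They therefore assemble to a nullhomotopy of \(\xi\otimes\xi\).
\end{proof}

\begin{corollary}\label{E minimal}
For every nonzero \(t\in D(\sQ)\) there is a morphism \(\unit\to s\otimes t\) whose fibre \(\xi\) satisfies \(\xi\otimes\xi=0\). In particular \(\Locid(t)=D(\sQ)\), and the tensor product of two nonzero objects of \(D(\sQ)\) is nonzero.
\end{corollary}
\begin{proof}
There is a nonzero map \(\unit\to\Sigma^ic^\vee\otimes t\) for some \(i\in\ZZ\) and \(c\in\sQ\). Apply Proposition~\ref{square zero} and Lemma~\ref{nil}.
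\end{proof}

\section{Descent for Compact Objects}\label{sec descent}

So far we have a category which is not stratified and a faithfully flat extension which is. Their compact parts are different. In this section we show how to modify both so that the compact parts agree.

For a commutative algebra \(R\) in \(D(\sP)\), we write \(\Perf(R)\) for the \emph{homotopy} category of compact \(R\)-modules. It is a rigid tt-category, generated as a thick subcategory by the modules \(R\otimes c\) with \(c\in\sP\).

\begin{definition}\label{def C}
Consider the diagram of commutative algebras formed by \(E\), \(E^{\otimes2}\) and \(E^{\otimes3}\) together with the coface maps between them. It is indexed by the injective maps in the truncated simplex category \(\Delta_{\le2}\). Let \(C\) be its limit in \(D(\sP)\). This is a finite limit, and the diagram is a diagram of \(C\)-algebras.
\end{definition}

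\begin{definition}
Let \(R\) be a commutative algebra in \(D(\sP)\). We use subscripts for extension of scalars along the inclusion of the indicated factors of \(E\). Let \(\Desc(R)\) be the ordinary category of pairs \((P,\theta)\), where \(P\in\Perf(R\otimes E)\) and \(\theta\colon P_1\to P_2\) is an isomorphism in \(\Perf(R\otimes E^{\otimes2})\) such that
\[\theta_{23}\circ\theta_{12}=\theta_{13}\quad\text{in }\Perf(R\otimes E^{\otimes3}).\]
This category is additive and symmetric monoidal, and has a suspension. We call a triangle in \(\Desc(R)\) \emph{exact} if its underlying triangle in \(\Perf(R\otimes E)\) is exact. Extension of scalars gives a symmetric monoidal functor
\[\Phi\colon\Perf(R)\to\Desc(R)\]
which commutes with suspension and preserves exact triangles.
\end{definition}

\begin{lemma}\label{descent lemma}
The functor \(\Phi\) is fully faithful. Moreover, every exact triangle
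\[\Phi M\to\Phi N\to(P,\theta)\to\Sigma\Phi M\]
is isomorphic, by an isomorphism which is the identity on \(\Phi M\) and \(\Phi N\), to the image of an exact triangle of \(\Perf(R)\).
\end{lemma}
\begin{proof}
The unit \(\unit\to E\) is a monomorphism, so the exact functor \(-\otimes E\) on \(\Mod(\sP)\) is faithful. For every module \(K\), the Amitsur complex
\begin{equation}\label{amitsur}
0\to K\to K\otimes E\to K\otimes E^{\otimes2}\to K\otimes E^{\otimes3}
\end{equation}
is therefore exact, since it is exact after tensoring with \(E\). It remains exact after evaluation at \(\unit\in\sP\).

For \(M,N\in\Perf(R)\), put \(\mc H(M,N)=H^0(M^\vee\otimes_RN)\in\Mod(\sP)\). By Remark~\ref{split facts},
\begin{equation}\label{hom formula}
\Hom_{R\otimes E^{\otimes k}}(M\otimes E^{\otimes k},N\otimes E^{\otimes k})=\big(\mc H(M,N)\otimes E^{\otimes k}\big)(\unit),
\end{equation}
naturally in \(M\) and \(N\) and compatibly with the cofaces. Exactness of \eqref{amitsur} at its first two terms, for \(K=\mc H(M,N)\), says that \(\Phi\) is fully faithful.

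Now consider an exact triangle as in the statement. Its first map comes from \(\Perf(R)\), where we complete it to an exact triangle
\[M\to N\xrightarrow{\ i\ }L\xrightarrow{\ q\ }\Sigma M.\]
We may identify \(P\) with \(L\otimes E\) in such a way that the other two maps become the extensions of \(i\) and \(q\). Then \(\theta\) is an automorphism of \(L\otimes E^{\otimes2}\). Since these two maps are morphisms in \(\Desc(R)\), we have \(\theta i=i\) and \(q\theta=q\). Put
\[K=\ker\big(\mc H(L,L)\xrightarrow{(i^*,\,q_*)}\mc H(N,L)\oplus\mc H(L,\Sigma M)\big).\]
By \eqref{hom formula} and flatness, \((K\otimes E^{\otimes k})(\unit)\) is the group of endomorphisms \(\nu\) of \(L\otimes E^{\otimes k}\) with \(\nu i=0\) and \(q\nu=0\). Any two such endomorphisms have composite zero, because one factors through \(i\) and the other kills \(i\).

Thus \(\theta=1+\nu\) with \(\nu\in(K\otimes E^{\otimes2})(\unit)\), and the cocycle condition reads \(\nu_{12}+\nu_{23}=\nu_{13}\). By exactness of \eqref{amitsur}, we have \(\nu=m_2-m_1\) for some \(m\in(K\otimes E)(\unit)\). Then \(\theta\circ(1+m_1)=1+m_2\), so \(1+m\) is an isomorphism \(\Phi L\to(P,\theta)\). It is compatible with \(i\) and \(q\), because \(mi=0\) and \(qm=0\).
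\end{proof}

\begin{proposition}\label{same compacts}
Let \(R\) and \(R'\) be commutative algebras in \(D(\sP)\) such that \(R\otimes C\simeq R'\otimes C\) as commutative \(C\)-algebras. Then there is a tt-equivalence \(\Perf(R)\simeq\Perf(R')\).
\end{proposition}
\begin{proof}
The diagram of algebras \(R\otimes E^{\otimes k}\), for \(k=1,2,3\), is obtained from the diagram of Definition~\ref{def C} by applying \((R\otimes C)\otimes_C-\). It is therefore equivalent to the corresponding diagram for \(R'\). We obtain a symmetric monoidal equivalence
\[\Desc(R)\simeq\Desc(R').\]
It is compatible with suspension, with exact triangles, and with the tensor functors from \(\Perf(\unit)\). In particular it matches \(\Phi(R\otimes c)\) with \(\Phi(R'\otimes c)\) for \(c\in\sP\).

Consider the smallest full subcategory of \(\Desc(R)\) which contains the objects \(\Phi(R\otimes c)\) and is closed under isomorphisms, \(\Sigma^{\pm1}\), retracts and third terms of exact triangles. It contains the image of \(\Phi\), because the \(R\otimes c\) generate \(\Perf(R)\). By Lemma~\ref{descent lemma} and the idempotent completeness of \(\Perf(R)\), it equals the essential image of \(\Phi\). The same description applies to \(R'\), so the two essential images correspond. This gives a symmetric monoidal equivalence \(\Perf(R)\simeq\Perf(R')\) commuting with suspension. It is exact, since Lemma~\ref{descent lemma} also shows that \(\Phi\) reflects exact triangles.
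\end{proof}

It remains to find two algebras to which the proposition applies. They are modelled on two facts from topology: the join of two pointed spaces is a suspension, and the rational cochains of a suspension form a square-zero algebra.

\begin{definition}
Let \(A\) be a commutative algebra in a \(\QQ\)-linear presentably symmetric monoidal stable \(\infty\)-category, and put \(\bar A=\cone(\unit\to A)\). Define
\[A^\sharp=A\times_{A\otimes A}A\qquad\text{and}\qquad A^\flat=\unit\oplus\Sigma^{-1}(\bar A\otimes\bar A).\]
The pullback is formed along the inclusions of the two factors, and \(A^\flat\) is the trivial square-zero extension.
\end{definition}

\begin{lemma}\label{join}
There is an equivalence \(A^\sharp\otimes A\simeq A^\flat\otimes A\) of commutative \(A\)-algebras.
\end{lemma}
\begin{proof}
Both constructions commute with extension of scalars, and the \(A\)-algebra \(A\otimes A\) is augmented by multiplication. Passing to \(A\)-modules, it suffices to prove that \(A^\sharp\simeq A^\flat\) whenever \(A\) is augmented. In that case \(A\simeq\unit\oplus\bar A\) as an object. Consider the diagram of algebras
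\[\begin{tikzcd}
\unit\arrow[r]\arrow[d] & \unit\arrow[d] & \unit\arrow[l]\arrow[d]\\
A\arrow[r] & A\times_\unit A & A\arrow[l]\\
A\arrow[r]\arrow[u,equal] & A\otimes A\arrow[u] & A.\arrow[l]\arrow[u,equal]
\end{tikzcd}\]
Here the two components of \(A\otimes A\to A\times_\unit A\) apply the augmentation to one factor each. The limits of the rows are \(\unit\), \(\unit\) and \(A^\sharp\), so the limit of the whole diagram is \(A^\sharp\). The limits of the columns are \(\unit\), \(A'\) and \(\unit\), where \(A'\) is an augmented algebra with augmentation ideal \(J=\bar A\otimes\bar A\). Hence \(A^\sharp\simeq\unit\times_{A'}\unit\), the loop object of \(A'\) in augmented algebras.

This loop object is the total fibre, in augmented algebras, of the square
\[\begin{tikzcd}
(A')^{S^1}\arrow[r]\arrow[d] & A'\arrow[d]\\
\unit^{S^1}\arrow[r] & \unit,
\end{tikzcd}\]
whose horizontal maps evaluate at the base point. The rational cochain algebra of the circle is the trivial square-zero extension \(\QQ\oplus\Sigma^{-1}\QQ\). So \(R^{S^1}\simeq R\otimes\unit^{S^1}\) is the trivial square-zero extension \(R\oplus\Sigma^{-1}R\), naturally in the algebra \(R\). The horizontal fibres are therefore \(\unit\oplus\Sigma^{-1}A'\) and \(\unit\oplus\Sigma^{-1}\unit\), and the total fibre is \(\unit\oplus\Sigma^{-1}J=A^\flat\).
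\end{proof}

\section{Stratification Is Not Determined by Compact Objects}

We can now prove the main theorem. Recall the algebra \(E\) of Definition~\ref{def E} and the algebra \(C\) of Definition~\ref{def C}.

\begin{theorem}\label{main}
Let \(\mc T_1\) and \(\mc T_2\) be the homotopy categories of modules over \(C^\sharp\) and \(C^\flat\) in \(D(\sP)\). They are rigidly-compactly generated tt-categories, and:
\begin{enumerate}
\item[(a)] there is a tt-equivalence \(\mc T_1^c\simeq\mc T_2^c\), and these categories have cardinality at most \(\beth_\omega\);
\item[(b)] \(\Spc(\mc T_1^c)\) is a point, and \(\mc T_1\) is uniformly minimal and stratified;
\item[(c)] \(\mc T_2\) has at least \(2^{\aleph_0}\) localizing ideals, and is not stratified.
\end{enumerate}
\end{theorem}
\begin{proof}
In both categories the unit is compact, and the free modules on the objects of \(\sP\) are compact dualizable generators.

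(a) The equivalence follows from Lemma~\ref{join} and Proposition~\ref{same compacts}. The object \(C^\sharp\) is a finite limit of tensor powers of \(E\). By Remark~\ref{monadic}, its cohomology modules have at most \(\beth_\omega\) elements, which gives the bound.

(b) We write \(\otimes\) for the tensor product of \(\mc T_1\). Composing the two projections \(C^\sharp\to C\) with \(C\to E\) gives two \(C^\sharp\)-algebra structures on \(E\), which we call \(E_1\) and \(E_2\). In particular \(\mc T_1\ne0\). By Remark~\ref{monadic}, Corollary~\ref{E minimal} applies to modules over either of them.

We first show that \(\unit\) lies in the thick ideal \(\mc I\) of \(\mc T_1\) generated by \(E_1\) and \(E_2\). A module \(M\) over an algebra \(A\) is a retract of \(A\otimes M\), so \(\mc I\) contains all modules over any algebra in \(\mc I\). By construction, the \(C\)-module \(C\) is a finite limit of \(C\)-modules which admit \(E\)-module structures. Hence \(\mc I\) contains \(C\) with either of its two \(C^\sharp\)-algebra structures. It then contains the third corner of the pullback square defining \(C^\sharp\), which is an algebra over them. So it contains \(\unit=C^\sharp\).

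Next we claim that \(E_1\otimes E_2\neq0\). Indeed, the same square gives an algebra map from \(E_1\otimes E_2\) to the tensor square of \(E\) in \(D(\sP)\), which is nonzero.

Now let \(t\in\mc T_1\) be nonzero. Since \(\unit\in\mc I\), at least one of \(E_1\otimes t\) and \(E_2\otimes t\) is nonzero, say the first. By Corollary~\ref{E minimal},
\[E_1\otimes E_2\otimes t\simeq(E_1\otimes E_2)\otimes_{E_1}(E_1\otimes t)\ne0,\]
so both are nonzero. By the same corollary, for \(j=1,2\) there are an \(E_j\)-module \(s_j\) and an \(E_j\)-linear map
\[u_j\colon E_j\to s_j\otimes_{E_j}(E_j\otimes t)\simeq s_j\otimes t\]
whose fibre has tensor square zero over \(E_j\). Let \(\xi\colon F\to\unit\) be the fibre of the composite
\[\unit\to E_1\oplus E_2\xrightarrow{u_1\oplus u_2}(s_1\oplus s_2)\otimes t.\]
By adjunction \(u_j\circ(E_j\otimes\xi)=0\). So \(E_j\otimes\xi\) factors \(E_j\)-linearly through the fibre of \(u_j\), and hence \(E_j\otimes\xi^{\otimes2}=0\). By Lemma~\ref{nil}, the map \(\xi\) is nilpotent on all of \(\mc I\), in particular on \(\unit\). The same lemma now gives \(\unit\in\Locid(t)\).

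Thus \(0\) and \(\mc T_1\) are the only localizing ideals. Distinct thick ideals of \(\mc T_1^c\) generate distinct localizing ideals, so the spectrum is a point and \(\mc T_1\) is stratified. We have also verified Definition~\ref{uniform}, with \(z=\unit\).

(c) Extension of scalars along the augmentation \(C^\flat\to\unit\) is a coproduct-preserving tt-functor \(\mc T_2\to D(\sP)\). It takes the free module \(C^\flat\otimes Z_S\) to \(Z_S\). By Proposition~\ref{many ideals}, it follows that
\[C^\flat\otimes Z_{S'}\notin\Locid(C^\flat\otimes Z_S)\]
whenever \(S\setminus S'\) is infinite. There are \(2^{\aleph_0}\) sets of positive integers modulo finite differences, so \(\mc T_2\) has at least that many localizing ideals. By (a) and (b), the spectrum of \(\mc T_2^c\) is a point. Hence \(\mc T_2\) is not stratified.
\end{proof}

\begin{remark}\label{sharp}
Under the generalized continuum hypothesis we have \(\beth_\omega=\aleph_\omega\). The category \(\mc T_1\) is uniformly minimal, while \(\mc T_2\) is not, by Remark~\ref{uniform implies minimal}. So the strict inequality in Theorem~\ref{small} cannot be relaxed in ZFC. This completes the proof of Theorem~\ref{intro small}.
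\end{remark}

\end{document}
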